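\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Exact conditions for the H\"older regularity of $u/\delta^s$]{The fractional Dirichlet problem: necessary and sufficient conditions for the H\"older regularity of $u/\delta^s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(-\Delta)^su=g$ in a bounded open set $\Omega$, with $u=0$ outside, and let $\delta$ be the distance to $\R^n\setminus\Omega$. We determine when $\|u/\delta^s\|_{C^\alpha(\overline\Omega)}\le C\|g\|_{L^\infty(\Omega)}$, in the whole possible range $0<\alpha\le s$ and with no a priori assumption on $\Omega$. The estimate holds for all $g$ if and only if it holds for $g\equiv1$. It holds together with Hopf's lemma if and only if $\Omega$ is of class $C^{1,\alpha}$. In particular, the optimal exponent $s$ is reached in $C^{1,s}$ domains.

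For an arbitrary nondegenerate symmetric stable operator, we find a necessary and sufficient condition on the spectral measure for the same estimate to hold in all $C^{1,\beta}$ domains. The critical exponent for the whole class of such operators is $\min\{\beta,2s\beta/(1+\beta)\}$.
\end{abstract}

\maketitle

\section{Introduction and results}

Given $s\in(0,1)$, a bounded open set $\Omega\subset\R^n$, and $g\in L^\infty(\Omega)$, let $u\in H^s(\R^n)$ be the weak solution of
\begin{equation}\label{pb}
\left\{\begin{array}{rcll} Lu&=&g&\text{in }\Omega\\ u&=&0&\text{in }\R^n\setminus\Omega.\end{array}\right.
\end{equation}
Here $L$ is the fractional Laplacian $(-\Delta)^s$ or, more generally, a symmetric stable operator
\begin{equation}\label{L}
Lu=\int_{S^{n-1}}L_\theta u\,d\mu(\theta),\qquad L_\theta u(x)={\rm PV}\int_\R\frac{u(x)-u(x+t\theta)}{|t|^{1+2s}}\,dt,
\end{equation}
whose spectral measure $\mu\ge0$ satisfies
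\begin{equation}\label{ell}
\mu(S^{n-1})\le\Lambda,\qquad \inf_{\nu\in S^{n-1}}\int_{S^{n-1}}|\theta\cdot\nu|^{2s}d\mu(\theta)\ge\lambda>0.
\end{equation}
Write $\delta(x)=\dist(x,\R^n\setminus\Omega)$. This paper is about the estimate
\begin{equation}\label{est}
\|u/\delta^s\|_{C^\alpha(\overline\Omega)}\le C\|g\|_{L^\infty(\Omega)}\qquad\text{for all }g\in L^\infty(\Omega).
\end{equation}

Ros-Oton and Serra \cite[Theorem 1.2]{RS14} proved \eqref{est} for $(-\Delta)^s$ in $C^{1,1}$ domains, with some small $\alpha>0$. They later obtained every $\alpha<s$, first for all operators \eqref{L}--\eqref{ell} in $C^{1,1}$ domains \cite{RS16}, and then in $C^{1,\alpha}$ domains when $\mu$ has a density bounded above and below \cite{RS17}. When the domain and the density are $C^\infty$, the theory of Grubb \cite{G15,G14} gives $\alpha=s$ for $s\ne1/2$. Related results for domains of finite smoothness are in \cite{AR,AG}, and \cite{FR} is a general account. Recently, Grube and Ros-Oton \cite{GR} showed that the quotient of two solutions, the second one positive, is $C^\alpha$ for all $\alpha<s$, for very general operators and under a Dini-type condition on the boundary. That result concerns a quotient of solutions, and does not give the regularity of $u/\delta^s$.

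These works give sufficient conditions. Our aim is to find the exact ones. We denote by $u_\Omega$ the solution of \eqref{pb} with $g\equiv1$. By a $C^{1,\beta}$ domain we mean an open set, not necessarily connected, which near each boundary point is a rotated epigraph of a $C^{1,\beta}$ function. Our main result is the following.

\begin{thm}\label{thm1}
Let $L=(-\Delta)^s$, let $\Omega\subset\R^n$ be any nonempty bounded open set, and let $0<\alpha\le s$.
\begin{itemize}
\item[(a)] Estimate \eqref{est} holds if and only if $u_\Omega/\delta^s\in C^\alpha(\overline\Omega)$.
\item[(b)] Estimate \eqref{est} and the Hopf bound $\inf_\Omega u_\Omega/\delta^s>0$ both hold if and only if $\Omega$ is a $C^{1,\alpha}$ domain.
\end{itemize}
In particular, $\|u/\delta^s\|_{C^s(\overline\Omega)}\le C\|g\|_{L^\infty(\Omega)}$ in every bounded $C^{1,s}$ domain.
\end{thm}

The range of $\alpha$ cannot be enlarged, for any $\Omega$ and any $L$. Indeed, take $0\not\equiv\psi\in C^\infty_c(B_{1/2})$, $x_0\in\Omega$, and $r=\delta(x_0)$. The function $u=r^{2s}\psi((\cdot-x_0)/r)$ has $|Lu|\le C$ and $[u/\delta^s]_{C^\alpha}\ge cr^{s-\alpha}$, and $r$ can be arbitrarily small. The Hopf bound cannot be omitted in (b); see Remark \ref{example}.

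Both parts of Theorem \ref{thm1} depend on a converse to boundary regularity, in which no flatness or thickness of $\Omega$ is assumed.

\begin{thm}\label{thm2}
Let $\Omega$ be a bounded open set and $0<\alpha\le s$. Assume that $h\in C^\alpha(\overline\Omega)$ and $(-\Delta)^s(h\delta^s)\in L^\infty(\Omega)$. Then $\Omega$ is of class $C^{1,\alpha}$ near every $z\in\partial\Omega$ with $h(z)\neq0$.

More precisely, there are $c,C>0$ independent of $z$ such that $|h(z)|^{-1/\alpha}(\Omega-z)$ agrees in $B_c$ with a rotated epigraph of a function of $C^{1,\alpha}$ norm at most $C$.
\end{thm}

The closest results we know concern the fractional one-phase problem, where flat free boundaries are $C^{1,\alpha}$ \cite{DR,DSS}. There only the boundary values of $u/\delta^s$ are prescribed. We use the quotient inside $\Omega$ as well, with $\delta$ the exact distance, and this is why flatness need not be assumed.

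For other stable operators the admissible exponents depend on how much mass $\mu$ puts near hyperplanes. We measure this by
\[
m_\nu(t)=\mu\bigl(\{\theta\in S^{n-1}:|\theta\cdot\nu|\le t\}\bigr),\qquad\nu\in S^{n-1}.
\]

\begin{thm}\label{thm3}
Let $n\ge2$, let $L$ satisfy \eqref{L}--\eqref{ell}, and let $0<\beta\le1$ and $0<\alpha\le s$. Set $\kappa=\alpha+\alpha/\beta-2s$. The following are equivalent.
\begin{itemize}
\item[(i)] Estimate \eqref{est} holds in every bounded $C^{1,\beta}$ domain.
\item[(ii)] $u_\Omega/\delta^s\in C^\alpha(\overline\Omega)$ for every bounded $C^{1,\beta}$ domain $\Omega$.
\item[(iii)] One of the following two conditions holds:
\begin{equation}\label{H}
\begin{aligned}
&\alpha<\beta\quad\text{and}\quad \sup_\nu\sup_{0<t<1}\frac{m_\nu(t)}{t^\kappa}<\infty;\\
&\alpha=\beta\quad\text{and}\quad \sup_\nu\int_0^1\frac{m_\nu(t)}{t^\kappa}\,\frac{dt}{t}<\infty.
\end{aligned}
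\end{equation}
\end{itemize}
The implication {\rm(iii)}$\Rightarrow${\rm(i)} also holds for $n=1$.
\end{thm}

Note that $\kappa\le1-s$ when $\alpha\le\beta$. If $\mu$ has a bounded density then $m_\nu(t)\le Ct$, so the best exponent is $\min\{\beta,s\}$. At the other extreme, \eqref{H} is automatic when $\alpha<\beta$ and $\kappa\le0$, or when $\alpha=\beta$ and $\kappa<0$. If $\mu$ has an atom, it fails in all other cases. This gives the next statement.

\begin{cor}
Let $n\geq2$, $0<\beta\le1$, and
\[\alpha_*=\min\Bigl\{\beta,\frac{2s\beta}{1+\beta}\Bigr\}.\]
For every operator \eqref{L}--\eqref{ell}, estimate \eqref{est} holds in all bounded $C^{1,\beta}$ domains for $\alpha\le\alpha_*$ if $\beta\ne2s-1$, and for $\alpha<\alpha_*$ if $\beta=2s-1$. These ranges are exact for $L=\sum_i(-\partial_{ii})^s$.
\end{cor}

Let us describe the proofs. As in \cite{RS17}, we compare a regularized distance $d$ with its tangent planes in order to estimate $Ld_+^s$. At the exponent $\alpha=s$ this function need not be bounded. We bound its oscillation on interior balls instead, one direction $\theta$ at a time. We then use the blow-up method of \cite{RS16,RS17}, with equations that hold only up to additive constants. Removing these constants by taking increments is an idea from \cite{S,RS16}. Conversely, H\"older continuity of a nonvanishing quotient forces an averaged oscillation bound for $L\delta^s$. This leads to the necessity of \eqref{H}. It also leads to Theorem \ref{thm2}, through Motzkin's theorem on nearest points and a linearization in the spirit of \cite{DR,DSS}.

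Section \ref{sec2} contains the oscillation bound. Sections \ref{sec3} and \ref{sec4} prove the two directions of Theorem \ref{thm3}. Theorems \ref{thm2} and \ref{thm1} are proved in Section \ref{sec5}, and four auxiliary lemmas in the Appendix.

\section{Oscillation estimates for $Ld_+^s$}\label{sec2}

From now on, equations are understood in the sense of distributions. We begin with the known results that we use.

\begin{prop}\label{known}
Let $L$ satisfy \eqref{L}--\eqref{ell}.
\begin{itemize}
\item[(a)] $\|w\|_{C^s(B_{1/2})}\le C\bigl(\|Lw\|_{L^\infty(B_1)}+\|(1+|x|)^{-s}w\|_{L^\infty(\R^n)}\bigr)$, where $C=C(n,s,\lambda,\Lambda)$.
\item[(b)] In a bounded $C^{1,\beta}$ domain, the solution of \eqref{pb} satisfies $\|u\|_{C^s(\R^n)}\le C\|g\|_{L^\infty(\Omega)}$. Moreover, $u_\Omega\ge c\delta^s$ with $c>0$.
\item[(c)] If $\ell$ is affine, then $L_\theta\ell_+^s=0$ in $\{\ell>0\}$ for every $\theta$.
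\item[(d)] Let $w\in C(\R^n)$ vanish in $\{x_n\le0\}$, solve $Lw=0$ in $\{x_n>0\}$, and satisfy $|w|\le C(1+|x|)^p$ with $p<2s$. Then $w$ is a multiple of $(x_n)_+^s$.
\end{itemize}
\end{prop}

Part (a) is \cite[Theorem 1.1]{RS16} applied to $w\chi_{B_2}$. Part (b) is contained in \cite[Theorem 1.2]{GR}; see also \cite[Section 2.6]{FR} and \cite{Gr}. Part (c) follows from \cite[Proposition 3.1]{RS14}, and (d) is \cite[Theorem 4.1]{RS16}. We also need the elementary inequalities
\begin{gather}
|(a+b)_+^s-a_+^s|\le\min\{|b|^s,\,2|b||a|^{s-1}\},\label{el1}\\
\int_{-T}^T|a+bt|^{s-1}dt\le CT(|a|+|b|T)^{s-1}.\label{el2}
\end{gather}

In this section and the next, $\Omega$ is a $C^{1,\beta}$ domain with inner unit normal $\nu(z)$, scaled to have diameter at most $1$, and \eqref{H} is assumed. Constants, including a small radius $\rho_0$, depend only on $n,s,\alpha,\beta,\lambda,\Lambda$, the supremum in \eqref{H}, and the $C^{1,\beta}$ character of $\Omega$ (the size and the norms of the local graphs).

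We fix $d\in C^{1,\beta}(\R^n)\cap C^2(\Omega)$ with $\Omega=\{d>0\}$, $\nabla d=\nu$ on $\partial\Omega$, and
\[
\|d\|_{C^{1,\beta}(\R^n)}\le C,\qquad c\delta\le d\le C\delta\quad\text{and}\quad|D^2d|\le C\delta^{\beta-1}\quad\text{in }\Omega.
\]
To obtain it, take the Whitney extension \cite[Chapter VI]{St} of the jet $(0,\nu)$ on $\partial\Omega$ and modify it away from the boundary.

The key estimate treats each direction separately.

\begin{lem}\label{key}
Let $x\in\Omega$, $r=\delta(x)$, and $\tilde x\in B_{r/2}(x)$. Let $\nu$ be the normal at a boundary point nearest to $x$. For $\theta\in S^{n-1}$, set $\omega=|\theta\cdot\nu|+r^{\beta/(1+\beta)}$. Then
\[
|L_\theta d_+^s(x)-L_\theta d_+^s(\tilde x)|\le Cr^{\beta-s}\int_\omega^4\tau^{2s-2-\beta}d\tau+Cr^s\omega^{-2s/\beta}.
\]
\end{lem}

\begin{proof}
Let $\Phi$ be the integral on the right. Since $\omega\le2$, we have $\Phi\ge c$ and $\Phi\ge c\omega^{2s-1-\beta}\ge c\omega^{2s-1}$. Put $P(y)=y_+^s$ and
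\[
f(t)=d(x+t\theta),\qquad \ell(t)=a+bt=f(0)+f'(0)t,\qquad E=f-\ell.
\]
Define $\tilde f,\tilde\ell,\tilde a,\tilde b,\tilde E$ in the same way from $\tilde x$. Then $a$ and $\tilde a$ are comparable to $r$, both $b$ and $\tilde b$ equal $\theta\cdot\nu+O(r^\beta)$, and
\begin{equation}\label{E}
|E|+|\tilde E|\le C\min\{|t|^{1+\beta},r^{\beta-1}t^2\},\qquad|E-\tilde E|\le Cr^\beta|t|.
\end{equation}
By Proposition \ref{known}(c), it is enough to bound $\int_\R|D|\,|t|^{-1-2s}dt$, where
\[D=P(f)-P(\ell)-P(\tilde f)+P(\tilde\ell).\]
Let $T_1=r/\omega$ and $T_2=\omega^{1/\beta}$, so that $r/2\le T_1\le T_2$. Let $M$ be a large constant, fixed in Step 2.

\emph{Step 1: $|t|\le MT_1$.} By \eqref{el1}, $|D|\le2|E||\ell|^{s-1}+2|\tilde E||\tilde\ell|^{s-1}$. As $|b|+|\tilde b|\le C\omega$, both $\ell$ and $\tilde\ell$ are comparable to $r$ for $|t|\le cT_1$. By \eqref{E}, this range contributes at most
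\[
Cr^{s-1}\Bigl(r^{1+\beta-2s}+\int_{r/4}^{r/\omega}t^{\beta-2s}dt\Bigr)=Cr^{\beta-s}(1+\Phi).
\]
By \eqref{el2}, the range $cT_1\le|t|\le MT_1$ contributes at most $Cr^{s-1}T_1^{1+\beta-2s}\le Cr^{\beta-s}\Phi$.

\emph{Step 2: $MT_1\le|t|\le T_2/M$.} Here $r\le\omega|t|/M\le|t|$ and $|t|^\beta\le M^{-\beta}\omega$. If the range is nonempty, then also $r^{\beta/(1+\beta)}\le M^{-\beta}\omega$. Hence, for $M$ large, $|\theta\cdot\nu|\ge\omega/2$, and each of $f,\ell,\tilde f,\tilde\ell$ differs from $(\theta\cdot\nu)t$ by at most
\[C(r+r^\beta|t|+|t|^{1+\beta})\le\omega|t|/4.\]
These four numbers therefore lie in an interval on which $|P^{(j)}|\le C(\omega|t|)^{s-j}$ for $j=1,2$. Writing
\[D=E\int_0^1P'(\ell+\tau E)\,d\tau-\tilde E\int_0^1P'(\tilde\ell+\tau\tilde E)\,d\tau,\]
we find
\[
\begin{split}
|D|&\le Cr^\beta|t|(\omega|t|)^{s-1}+C|t|^{1+\beta}(\omega|t|)^{s-2}(r+r^\beta|t|)\\
&\le Cr^\beta\omega^{s-1}|t|^s+Cr\omega^{s-2}|t|^{s+\beta-1}.
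\end{split}
\]
The contribution is at most $Cr^{\beta-s}(\omega^{2s-1}+\omega^{2s-1-\beta})\le Cr^{\beta-s}\Phi$.

\emph{Step 3: $|t|\ge T_2/M$.} Since $|f-\tilde f|+a+\tilde a\le Cr$, inequality \eqref{el1} gives
\[
|D|\le Cr^s+|P(bt)-P(\tilde bt)|\le Cr^s+CN|t|^s,\qquad N=\min\{r^{\beta s},r^\beta|b|^{s-1}\}.
\]
The contribution is at most $Cr^sT_2^{-2s}+CNT_2^{-s}$, and $r^sT_2^{-2s}=r^s\omega^{-2s/\beta}$. If $|b|\ge\omega/2$, then $NT_2^{-s}\le Cr^\beta\omega^{s-1}T_1^{-s}\le Cr^{\beta-s}\Phi$. Otherwise $\omega\le Cr^{\beta/(1+\beta)}$. In that case $r^\beta T_2\le Cr$, and so $NT_2^{-s}\le Cr^sT_2^{-2s}$.
\end{proof}

\begin{prop}\label{osc}
For each $z\in\partial\Omega$ and $\rho\le4\rho_0$ there is $c_{z,\rho}\in\R$ such that
\[|Ld_+^s-c_{z,\rho}|\le C\rho^\alpha\delta^{-s}\qquad\text{in }\Omega\cap B_\rho(z).\]
\end{prop}

\begin{proof}
We integrate Lemma \ref{key} against $\mu$. With $t_0=r^{\beta/(1+\beta)}$, Fubini's theorem gives
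\[
|Ld_+^s(x)-Ld_+^s(\tilde x)|\le Cr^{\beta-s}\int_{t_0}^4\frac{m_\nu(\tau)}{\tau^{2+\beta-2s}}\,d\tau+Cr^s\int_{t_0}^4\frac{m_\nu(\tau)}{\tau^{1+2s/\beta}}\,d\tau.
\]
Since $m_\nu$ is monotone, both cases of \eqref{H} imply $m_\nu(\tau)\le C\tau^\kappa$ on $(0,4)$. So the second integral is at most $Ct_0^{\kappa-2s/\beta}=Cr^{\alpha-2s}$. The first is at most $Ct_0^{\kappa+2s-1-\beta}=Cr^{\alpha-\beta}$ if $\alpha<\beta$, and it is bounded by \eqref{H} if $\alpha=\beta$. Thus the oscillation of $Ld_+^s$ in $B_{\delta(x)/2}(x)$ is at most $C\delta(x)^{\alpha-s}$.

Any $x\in\Omega\cap B_\rho(z)$ is joined to $z+\rho\nu(z)$ by a chain of at most $C\log(2\rho/\delta(x))$ such balls, all of radius at least $c\delta(x)$. Since $\alpha\le s$, the total oscillation is at most $C\delta(x)^{\alpha-s}\log(2\rho/\delta(x))\le C\rho^\alpha\delta(x)^{-s}$.
\end{proof}

\section{Boundary regularity in $C^{1,\beta}$ domains}\label{sec3}

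The goal of this section is the next estimate. Together with Proposition \ref{known}(b), it gives the implication (iii)$\Rightarrow$(i) of Theorem \ref{thm3}.

\begin{prop}\label{apriori}
Assume \eqref{H}. If $u\in C^s(\R^n)$ vanishes outside $\Omega$, then
\[\|u/\delta^s\|_{C^\alpha(\overline\Omega)}\le C\bigl(\|Lu\|_{L^\infty(\Omega)}+\|u\|_{C^s(\R^n)}\bigr).\]
\end{prop}

We use four auxiliary lemmas, whose proofs are in the Appendix. None of them requires \eqref{H}.

\begin{lem}\label{tail}
Let $0<\sigma\le s$. Let $w$ be bounded, with $w(0)=0$ and $[w]_{C^\sigma(B_R)}\le R^{2s-\sigma}$ for all $R\ge1$. Fix $\eta\in C^\infty_c(B_6)$ with $\eta=1$ in $B_5$. Then $|\eta w|\le C$ and $\osc_{B_4}L((1-\eta)w)\le C$, with $C$ independent of $w$.
\end{lem}

\begin{lem}\label{decay}
Let $0<\sigma\le s$, and let $U$ be an open set such that $\delta_U=\dist(\cdot,\R^n\setminus U)$ satisfies $\delta_U(0)\le1$. Assume that $|w|\le1$ in $\R^n$, $|w|\le\delta_U^\sigma$ in $B_3$, and $|Lw|\le\delta_U^{-s}$ in $U\cap B_3$. Then $\|w\|_{C^\sigma(B_2)}\le C$, with $C$ independent of $U$ and $w$.
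\end{lem}

\begin{lem}\label{barrier}
We have $Ld_+^{3s/4}\ge c\delta^{-5s/4}$ in $\{0<\delta\le4\rho_0\}$.
\end{lem}

\begin{lem}\label{liouville}
Let $w$ vanish in $\{x_n\le0\}$ and satisfy $[w]_{C^{s/2}(B_R)}\le CR^{3s/2}$ for $R\ge1$. Assume that $L(w(\cdot+p)-w)=0$ in $\{x_n>0\}$ whenever $p_n\ge0$. Then $w$ is a multiple of $(x_n)_+^s$.
\end{lem}

The first three give the compactness needed for the blow-up.

\begin{lem}\label{local}
Let $z\in\partial\Omega$, $\rho\le\rho_0$, and $U=(\Omega-z)/\rho$. Assume that $w$ vanishes outside $U$, that $[w]_{C^{s/2}(B_R)}\le R^{3s/2}$ for $R\ge1$, and that $|Lw-a|\le\delta_U^{-s}$ in $U\cap B_4$ for some $a\in\R$. Then $\|w\|_{C^{3s/4}(B_2)}\le C$. Moreover, $\|w\|_{C^s(B_{1/8}(y))}\le C$ whenever $|y|=\delta_U(y)=1$.
\end{lem}

\begin{proof}
By Lemma \ref{tail}, $|\eta w|\le C$ and $|L(\eta w)-a'|\le C\delta_U^{-s}$ in $U\cap B_4$ for some $a'$. Testing with a bump function supported in $B_{1/2}(2\nu(z))$ gives $|a'|\le C$. Hence $|L(\eta w)|\le C\delta_U^{-s}$ in $U\cap B_4$. The second assertion now follows from Proposition \ref{known}(a).

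Let $\xi\ge0$ be smooth, with $\xi=0$ in $B_3$ and $\xi=1$ outside $B_4$. Let $\tilde d=d(z+\rho\,\cdot)/\rho$. Choose first $C_1$ and then $C_2$ large. By Lemma \ref{barrier}, the functions
\[W=C_2\tilde d_+^{3s/4}+C_1\xi\pm\eta w\]
satisfy $W\ge0$ outside $U\cap B_4$ and $LW\ge1$ inside. It follows that $W\ge0$. Otherwise a mollification $W_\eps$ would attain a negative global minimum at a point where $LW_\eps\ge1$, which is impossible. Thus $|w|\le C\delta_U^{3s/4}$ in $B_3$, and Lemma \ref{decay} applies to a fixed multiple of $\eta w$.
\end{proof}

We shall use the following observation twice. Suppose that $\Theta\ge0$ is bounded on $(0,\infty)$ and $\Theta(r)/r^\alpha$ is not. Then there are $r_k\to0$ such that $\eps_k=\Theta(r_k)$ satisfies
\begin{equation}\label{select}
\eps_k/r_k^\alpha\to\infty,\qquad\Theta(Rr_k)\le2R^\alpha\eps_k\quad\text{for all }R\ge1.
\end{equation}
It suffices to take $r_k\ge1/k$ at which $\Theta(r)/r^\alpha$ is at least half of its supremum over $r\geq1/k$.

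\begin{proof}[Proof of Proposition \ref{apriori}]
We may assume that $\|Lu\|_{L^\infty(\Omega)}+\|u\|_{C^s(\R^n)}\le1$. For $z\in\partial\Omega$, write
\[\|w\|_r=r^{-s/2}[w]_{C^{s/2}(B_r(z))},\qquad\Theta(r)=\sup\,\min_{q\in\R}\|u-qd_+^s\|_r.\]
The supremum is over all $L,\Omega,d,u,z$ with the given structural constants. We have $\|u\|_r+\|d_+^s\|_r\le C$ for all $r$, and $\|d_+^s\|_r\ge c$ for $r\le\rho_0$. So $\Theta$ is bounded, and minimizers $q_r$ satisfy
\begin{equation}\label{q}
|q_r|\le C,\qquad|q_r-q_{r'}|\le C(\Theta(r)+\Theta(r'))\qquad\text{for }r\le r'\le\min\{2r,\rho_0\}.
\end{equation}
By Proposition \ref{osc}, for $|q|\le C$ and $\rho\le4\rho_0$ there is $a\in\R$ with
\begin{equation}\label{eqw}
|L(u-qd_+^s)-a|\le C\rho^\alpha\delta^{-s}\qquad\text{in }\Omega\cap B_\rho(z).
\end{equation}

\emph{Step 1.} We claim that $\Theta(r)\le Cr^\alpha$. If not, take $r_k,\eps_k$ as in \eqref{select}. Choose $L_k,\Omega_k,d_k,u_k,z_k$ for which the minimum at radius $r_k$, attained at $q_k$, is at least $\eps_k/2$. After rotations and passing to a subsequence, $\nu(z_k)=e_n$ and the spectral measures converge weakly to that of an operator $L$ satisfying \eqref{ell}. Set
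\[w_k(x)=\frac{(u_k-q_k(d_k)_+^s)(z_k+r_kx)}{\eps_kr_k^s}.\]
Then
\begin{equation}\label{growth}
[w_k]_{C^{s/2}(B_R)}\le CR^{\alpha+s/2}\le CR^{3s/2}\qquad\text{for }R\ge1.
\end{equation}
For $Rr_k\le\rho_0$ this follows from \eqref{select} by summing \eqref{q} over dyadic radii. For $Rr_k>\rho_0$ it follows from $R^\alpha\eps_k\ge c$.

By \eqref{eqw}, in each fixed ball $L_kw_k$ differs from a constant by at most $C_R(r_k^\alpha/\eps_k)\delta_k^{-s}$, where $\delta_k$ is the distance function of the rescaled domain. Apply Lemma \ref{local} to a fixed multiple of $R^{-2s}w_k(R\,\cdot)$, for each $R\geq1$. We find that a subsequence of $w_k$ converges in $C^{s/2}_{\rm loc}(\R^n)$ to a function $w$ vanishing in $\{x_n\le0\}$. The functions $r_k^{-s}(d_k)_+^s(z_k+r_k\,\cdot)$ converge to $(x_n)_+^s$ in the same sense. Hence
\begin{equation}\label{nondeg}
[w-q(x_n)_+^s]_{C^{s/2}(B_1)}\ge1/2\qquad\text{for all }q\in\R.
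\end{equation}

Let $p_n\ge0$ and $\psi\in C_c^\infty(\{x_n>0\})$. The constants cancel in the increments, so
\[\int(w_k(\cdot+p)-w_k)L_k\psi\to0.\]
By \eqref{growth}, these increments are bounded by $C_p(1+|x|)^{3s/2}$. Thus the continuous functions $\theta\mapsto\int(w_k(\cdot+p)-w_k)L_\theta\psi$ converge uniformly. In the limit, $L(w(\cdot+p)-w)=0$ in $\{x_n>0\}$. Lemma \ref{liouville} now contradicts \eqref{nondeg}.

\emph{Step 2.} By Step 1 and \eqref{q}, the limit $Q(z)=\lim_{r\to0}q_r$ exists, $|Q(z)|\le C$, and $\|u-Q(z)d_+^s\|_r\le Cr^\alpha$ for all $r>0$. Let $v=u/d^s$. Then
\[|v(x)-Q(z)|\le C|x-z|^{s+\alpha}\delta(x)^{-s}\qquad\text{for }x\in\Omega,\ z\in\partial\Omega.\]
For nearby $z,z'\in\partial\Omega$, the choice $x=z+|z-z'|\nu(z)$ gives $|Q(z)-Q(z')|\le C|z-z'|^\alpha$. Passing through nearest boundary points, we obtain $|v|\le C$ and
\[|v(x)-v(y)|\le C|x-y|^\alpha\qquad\text{if }|x-y|\ge\tfrac18\max\{\delta(x),\delta(y)\}.\]
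It remains to bound $[v]_{C^\alpha(B_{r/8}(x))}$, where $r=\delta(x)$. If $r\ge\rho_0$, we use $u\in C^s$. Otherwise, let $z$ be a boundary point nearest to $x$. By \eqref{eqw}, Lemma \ref{local} applies to a fixed multiple of $r^{-s-\alpha}(u-Q(z)d_+^s)(z+r\,\cdot)$, and its second assertion gives the bound. Therefore $\|v\|_{C^\alpha(\overline\Omega)}\le C$.

Finally, at almost every point of $\Omega$, $\nabla\delta$ is the normal at the nearest boundary point. Hence $|d/\delta-1|\le C\delta^\beta$ and $|\nabla(d/\delta)|\le C\delta^{\beta-1}$. It follows that $(d/\delta)^s\in C^{0,\beta}(\overline\Omega)$. Since $\alpha\le\beta$, the proof is complete.
\end{proof}

\section{Necessity of the condition on the spectral measure}\label{sec4}

Here we finish the proof of Theorem \ref{thm3}. The starting point is the following lemma, which is also the basis of Section \ref{sec5}. For $z\in\partial\Omega$ we write
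\[\delta_{z,r}(x)=\delta(z+rx)/r.\]

\begin{lem}\label{test}
Let $\Omega$ be a bounded open set, $0<\alpha\le s$, $h\in C^\alpha(\overline\Omega)$, and $L(h\delta^s)\in L^\infty(\Omega)$. Let $z\in\partial\Omega$ and $r\le1$. If $\psi\in C_c^\infty(B_M\cap\{\delta_{z,r}>0\})$ and $\int\psi=0$, then
\[|h(z)|\,\Bigl|\int\delta_{z,r}^s\,L\psi\Bigr|\le C_M\|\psi\|_{C^2}\,r^\alpha,\]
with $C_M$ independent of $z$, $r$, and $\psi$.
\end{lem}

\begin{proof}
Extend $h$ to a function in $C^\alpha(\R^n)$, and let
\[w(x)=r^{-\alpha}\bigl(h(z+rx)-h(z)\bigr)\delta_{z,r}^s(x).\]
Then $[w]_{C^\alpha(B_R)}\le CR^s\le CR^{2s-\alpha}$ for $R\ge1$. Since $\int\psi=0$, Lemma \ref{tail}, after a dilation depending on $M$, gives $|\int wL\psi|\le C_M\|\psi\|_{C^2}$. On the other hand, with $g=L(h\delta^s)$,
\[\int wL\psi=r^{s-\alpha}\int g(z+rx)\psi(x)\,dx-r^{-\alpha}h(z)\int\delta_{z,r}^sL\psi.\qedhere\]
\end{proof}

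Our counterexamples are built from half-spaces with a ring-shaped dent. Let $\nu\in S^{n-1}$, and use coordinates $y=(y',y_n)$ with $y_n=y\cdot\nu$. Given $0<\rho\le\rho'\le1/16$, take a smooth $0\le\chi\le1$ supported in $[\rho/2,16\rho']$, equal to $1$ on $[\rho,8\rho']$, and with $|\chi^{(j)}(t)|\le Ct^{-j}$ for $j=1,2$. Define
\[\zeta(y)=|y'|^{1+\beta}\chi(|y'|),\qquad D=D(\nu,\rho,\rho')=\{y_n+\zeta(y)>0\}.\]
The norms $\|\zeta\|_{C^{1,\beta}}$ are uniformly bounded. Fix $0\le\psi_0\in C_c^\infty(B_{1/2})$ with integral one. We consider the averages of $-L\delta_D^s$ given by
\[A(r)=-r^{-n}\int\delta_D^s\,L\bigl[\psi_0(\cdot/r-\nu)\bigr].\]
Let $S_\nu=\{\theta\in S^{n-1}:|\theta'|\ge c_0\}$. As $n\ge2$, by \eqref{ell} we can fix $c_0\le1/2$ so that $\mu(S_\nu)\ge\lambda/2$ for every $\nu$. Note that $S_\nu\supset\{|\theta_n|\le1/2\}$.

\begin{lem}\label{dent}
If $r\le\rho/8$, then
\begin{equation}\label{low}
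A(r)\ge c\int_{S_\nu}\int_{3\rho}^{4\rho'}t^{\beta-2s}\bigl(r+t|\theta_n|+t^{1+\beta}\bigr)^{s-1}dt\,d\mu(\theta).
\end{equation}
If in addition $\rho'=\rho$, then
\begin{equation}\label{up}
A(r)\le C\rho^{1+\beta-2s}\int_{S^{n-1}}(r+\rho|\theta_n|)^{s-1}d\mu(\theta).
\end{equation}
The constants do not depend on $\nu,\rho,\rho',r$.
\end{lem}

\begin{proof}
We have $(y_n)_+\le\delta_D\le(y_n+\zeta)_+$. So $W=\delta_D^s-(y_n)_+^s$ satisfies $0\le W\le2\zeta|y_n|^{s-1}$, and it vanishes for $|y'|\le\rho/2$. For $x\in B_{r/2}(r\nu)$ it follows that
\[-L\delta_D^s(x)=\int_{S^{n-1}}\int_{|t|\ge\rho/4}\frac{W(x+t\theta)}{|t|^{1+2s}}\,dt\,d\mu(\theta).\]
If $\rho'=\rho$, then $\zeta\le C\rho^{1+\beta}$, and \eqref{el2} on dyadic intervals gives \eqref{up}.

For the lower bound, let $\theta\in S_\nu$ and $y=x+t\theta$, where $t\theta_n\ge0$ and $\tau=|t||\theta'|\in[3\rho,4\rho']$. Then $2\rho\le|y'|\le5\rho'$, the numbers $|y'|$, $|t|$, $\tau$ are comparable, and $0<y_n\le C(r+\tau|\theta_n|)\le C\tau$. Let $p\notin D$. If $|p'-y'|\le|y'|/2$, then $p_n\le-(|y'|/2)^{1+\beta}$. If not, then $|y-p|^2\ge y_n^2+|y'|^2/4$. In both cases $|y-p|\ge y_n+c\tau^{1+\beta}$. Hence
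\[W(y)\ge c\tau^{1+\beta}(r+\tau|\theta_n|+\tau^{1+\beta})^{s-1},\]
and \eqref{low} follows.
\end{proof}

Next we place infinitely many dents on the boundary of one domain. Let
\[I(r)=\int_r^1t^{\alpha-s-1}dt,\]
and note that $I(r)\to\infty$ as $r\to0$.

\begin{lem}\label{glue}
Assume {\rm(ii)} of Theorem \ref{thm3}. Let $D_k=D(\nu_k,\rho_k,\rho_k')$, where $|\nu_k-\nu_\infty|\le2^{-k}$, and let $A_k$ be the corresponding averages. Then there is $C$ such that, for all large $k$ and all $r\le2^{-k-4}$,
\[|A_k(r)-A_k(2r)|\le C(r^{\alpha-s}+2^{ks}),\qquad|A_k(r)|\le C(I(r)+2^{ks}).\]
\end{lem}

\begin{proof}
Take a unit vector $e\perp\nu_\infty$, the points $z_k=2^{3-k}e$, and $\eta\in C_c^\infty(B_2)$ with $\eta=1$ in $B_1$. Set
\[\phi(x)=x\cdot\nu_\infty+\sum_{k\ge k_0}\eta\bigl(2^k(x-z_k)\bigr)\bigl[(x-z_k)\cdot(\nu_k-\nu_\infty)+\zeta_k(x-z_k)\bigr].\]
The terms have disjoint supports, uniformly bounded $C^{1,\beta}$ norms, and gradients of size $O(2^{-k\beta})$. So for $k_0$ large, $\{\phi>0\}$ is a $C^{1,\beta}$ epigraph that is flat outside $B_{1/2}$. Let $\Omega$ be a bounded $C^{1,\beta}$ domain that agrees with it in $B_1$.

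Define $\tilde A_k$ as $A_k$, with $\delta(z_k+\cdot)$ in place of $\delta_{D_k}$. These two distance functions are bounded by $|y|$ and coincide for $|y|<2^{-k-1}$. Therefore
\[|\tilde A_k(r)|\le Cr^{-s},\qquad|\tilde A_k(r)-A_k(r)|\le C2^{ks}\qquad\text{for }r\le2^{-k-3}.\]
By (ii) and Proposition \ref{known}(b), the function $h=u_\Omega/\delta^s$ belongs to $C^\alpha(\overline\Omega)$ and $h\ge c>0$. Lemma \ref{test}, with $\psi=\psi_0(\cdot-\nu_k)-2^{-n}\psi_0(\cdot/2-\nu_k)$, gives
\[|\tilde A_k(r)-\tilde A_k(2r)|\le Cr^{\alpha-s}\qquad\text{for }r\le2^{-k-4}.\]
Summing over dyadic radii yields $|\tilde A_k(r)|\le C(I(r)+2^{ks})$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We proved (iii)$\Rightarrow$(i) in Section \ref{sec3}, and (i)$\Rightarrow$(ii) is trivial. Assume that (ii) holds and (iii) fails. Whenever we choose a sequence $\nu_k$ below, we pass to a subsequence with $|\nu_k-\nu_\infty|\le2^{-k}$.

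\emph{Case 1: $\alpha>\beta$.} Take any $\nu_k$, and $\rho_k=\rho_k'=8r_k$, where $r_k\le2^{-k-7}$ and $I(r_k)\ge2^{ks}$. By \eqref{low} and Lemma \ref{glue},
\[cr_k^{\beta-s}\le A_k(r_k)\le CI(r_k).\]
This is false for large $k$.

\emph{Case 2: $\alpha=\beta$.} There are $\nu_k$ and $t_k\in(0,1/24)$ with
\[J_k=\int_{t_k}^{1/24}m_{\nu_k}(\tau)\tau^{2s-2-\beta}d\tau\to\infty.\]
Take $\rho_k=8r_k$ and $\rho_k'=1/16$, with $r_k$ small. If $\beta<s$, we restrict \eqref{low} to $24r_k\le t\le r_k/t_k$ and $|\theta\cdot\nu_k|\le r_k/t$. There $t^{1+\beta}\le r_k$ once $r_k$ is small, and we get $A_k(r_k)\ge cJ_kr_k^{\beta-s}$. If $\beta=s$, we restrict it to $r_k/t_k\le t\le t_k^{1/s}$ and get
\[A_k(r_k)\ge c\log\frac{t_k^{1+1/s}}{r_k}\int_{S_{\nu_k}}(|\theta\cdot\nu_k|+t_k)^{s-1}d\mu\ge cJ_k\log\frac{t_k^{1+1/s}}{r_k}.\]
In both situations we can fix $r_k\le2^{-k-7}$ so small that $A_k(r_k)\ge cJ_kI(r_k)$ and $I(r_k)\ge2^{ks}$. This contradicts Lemma \ref{glue}.

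\emph{Case 3: $\alpha<\beta$.} The failure of \eqref{H} forces $\kappa>0$, and we also have $\kappa<1-s$. Choose $(\nu_k,t_k)$ at which $t^{-\kappa}m_\nu(t)$ is at least half of its supremum over $\nu\in S^{n-1}$ and $t\ge1/k$. Then
\[M_k=t_k^{-\kappa}m_{\nu_k}(t_k)\to\infty,\qquad m_{\nu_k}(t)\le2M_kt^\kappa\quad\text{for }t\ge t_k.\]
Along a subsequence, $M_k\ge k2^{ks}$ and $t_k\le16^{-k}$. Take $\rho_k=\rho_k'=t_k^{1/\beta}$ and $r_k=\rho_kt_k$. With these choices $\rho_k^{1+\beta-2s}r_k^{s-1}t_k^\kappa=r_k^{\alpha-s}$.

Restricting \eqref{low} to $|\theta\cdot\nu_k|\le t_k$ gives $A_k(r_k)\ge cM_kr_k^{\alpha-s}$. For fixed $j$ and large $k$, \eqref{up} gives
\[A_k(2^jr_k)\le C\rho_k^{1+\beta-2s}r_k^{s-1}\sum_{i\ge j}2^{i(s-1)}m_{\nu_k}(2^it_k)\le C2^{j(\kappa+s-1)}M_kr_k^{\alpha-s}.\]
Fix $j$ so large that this is at most half of the lower bound for $A_k(r_k)$. By Lemma \ref{glue},
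\[cM_kr_k^{\alpha-s}\le A_k(r_k)-A_k(2^jr_k)\le Cj(r_k^{\alpha-s}+2^{ks}).\]
Since $r_k^{\alpha-s}\ge1$, this contradicts $M_k\ge k2^{ks}$.
\end{proof}

\section{The fractional Laplacian in arbitrary open sets}\label{sec5}

In this section $L=(-\Delta)^s$, and $\Omega$ and $h$ are as in Theorem \ref{thm2}. Constants may depend on both. Let $\varrho=|h|^{1/\alpha}$. Since $h\in C^\alpha(\overline\Omega)$, there is $c_0\in(0,1)$ such that
\begin{equation}\label{slow}
\tfrac12\varrho(x)\le\varrho(y)\le2\varrho(x)\qquad\text{if }|x-y|\le c_0\varrho(x).
\end{equation}
We measure flatness at $z\in\partial\Omega$ by
\[e(z,r)=\min_{|\nu|=1}\|\delta_{z,r}-(x\cdot\nu)_+\|_{L^\infty(B_1)}\le1,\]
and denote a minimizer by $\nu(z,r)$. Assuming that $h\not\equiv0$ on $\partial\Omega$, we set
\[\Theta(\tau)=\sup\{e(z,r):z\in\partial\Omega,\ 0<r\le\tau\varrho(z)\}.\]

\begin{lem}\label{flat}
$\Theta(\tau)\to0$ as $\tau\to0$.
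\end{lem}

\begin{proof}
Call a blow-up any locally uniform limit $\delta_\infty$ of functions $\delta_{z_k,r_k}$ with $r_k/\varrho(z_k)\to0$. By compactness, it suffices to show that every blow-up has the form $(x\cdot\nu)_+$.

\emph{Step 1.} A blow-up is the distance to the closed set $F=\{\delta_\infty=0\}$, which contains $0$. Assume that $F\ne\R^n$. By Lemma \ref{test}, $\int\delta_\infty^sL\psi=0$ for all $\psi\in C_c^\infty(\R^n\setminus F)$ with zero mean. So $L\delta_\infty^s$ is constant outside $F$, and $\delta_\infty$ is smooth there by interior regularity for $(-\Delta)^s$. Consequently each $x\notin F$ has a unique nearest point in $F$, namely $x-\delta_\infty(x)\nabla\delta_\infty(x)$. By Motzkin's theorem \cite[Section 1.2]{Sch}, a closed set with this property is convex.

Hence $\R^n\setminus F$ contains a half-space. Testing in it with a bump function of radius $R$ shows that the constant is $O(R^{-s})$, and so it is zero. Now fix $x\notin F$ with nearest point $p\in F$, and let $\ell(y)=(y-p)\cdot(x-p)/|x-p|$. By convexity, $\delta_\infty^s\ge\ell_+^s$, with equality at $x$. Both functions are $s$-harmonic at $x$, so they coincide everywhere. Thus
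\[\delta_\infty(y)=(y\cdot\nu-a)_+\qquad\text{for some }|\nu|=1,\ a\ge0.\]
In particular, if a blow-up satisfies $\delta_\infty(y)=|y|$ at some $y\ne0$, then $a=0$ and $\nu=y/|y|$.

\emph{Step 2.} We show that such a point $y$ always exists. For $x\in\Omega$, let $x^*$ be a nearest boundary point. For each $\eps\in(0,1/2)$ there is $\tau>0$ such that
\begin{equation}\label{double}
\delta(2x-x^*)\ge(2-\eps)\delta(x)\qquad\text{whenever }0<\delta(x)\le\tau\varrho(x).
\end{equation}
This follows by compactness from \eqref{slow} and the last sentence of Step 1, applied to $\delta_{x^*,\delta(x)}$.

Let $z\in\partial\Omega$, and let $r/\varrho(z)$ be small. Choose $x_0\in\Omega\cap B_{\eps r}(z)$, and define $x_{j+1}=2x_j-x_j^*$ as long as $\delta(x_j)<r$. Inductively, \eqref{double} gives
\[\delta(x_{j+1})-\delta(x_j)\ge(1-\eps)\delta(x_j)=(1-\eps)|x_{j+1}-x_j|,\]
and hence $(1-\eps)|x_j-x_0|\le\delta(x_j)$. The points with $\delta(x_j)<r$ therefore stay in $B_{3r}(z)$, so \eqref{double} remains applicable by \eqref{slow}. The process stops at a point $z+ry$ with
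\[1\le\delta_{z,r}(y)\le2,\qquad(1-\eps)(|y|-\eps)\le\delta_{z,r}(y)\le|y|.\]
As $\eps$ is arbitrary, every blow-up has a point $y\ne0$ with $\delta_\infty(y)=|y|$.
\end{proof}

To turn this into a rate we need three geometric facts, valid in any open set.

\begin{lem}\label{geom}
Let $y,z\in\partial\Omega$.
\begin{itemize}
\item[(a)] If $B_t(z)\subset B_{t'}(y)$ and $t'\le4t$, then
\[|\nu(z,t)-\nu(y,t')|\le C(e(z,t)+e(y,t')).\]
\item[(b)] If $|y-z|\le t$, then $(y-z)\cdot\nu(z,t)\le t\,e(z,t)$.
\item[(c)] Assume that $0\in\partial\Omega$, that $e(p,t)\le1/2$ for all $p\in\partial\Omega\cap B_{2R}$ and $t\le2R$, and that $\delta\le(x_n)_++b$ in $B_{4R}$. Then $\Omega\cap B_R\subset\{x_n\ge-3b\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In $B_t(z)$, the functions $((x-z)\cdot\nu(z,t))_+$ and $((x-y)\cdot\nu(y,t'))_+$ differ by at most $b=te(z,t)+t'e(y,t')$. We may assume that $b<t/4$. Then both are positive, hence affine, in $B_{t/4}(z+t\nu(z,t)/2)$. So their gradients differ by at most $4b/t$.

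(b) This follows from $\delta(y)=0$.

(c) Let $x\in\Omega\cap B_R$ with $x_n<0$, and let $p$ be a nearest boundary point. Then $|x-p|\le b$ and $|p|<2R$. If $t=-p_n>0$, then $B_t(p)\subset B_{4R}\cap\{x_n<0\}$, and so $t/2\le\sup_{B_t(p)}\delta\le b$. Thus $p_n\ge-2b$ in any case.
\end{proof}

\begin{prop}\label{rate}
$\Theta(\tau)\le C\tau^\alpha$ for all $\tau>0$.
\end{prop}

\begin{proof}
Suppose not, and take $\tau_k\to0$ and $\eps_k=\Theta(\tau_k)$ as in \eqref{select}. By Lemma \ref{flat}, $\eps_k\to0$. Choose $z_k\in\partial\Omega$ and $r_k\le\tau_k\varrho(z_k)$ with $e(z_k,r_k)\ge\eps_k/2$. Let $\Omega_k$ be $(\Omega-z_k)/r_k$, rotated so that $\nu(z_k,r_k)$ becomes $e_n$. In the rest of the proof $e(\cdot,\cdot)$ and $\nu(\cdot,\cdot)$ refer to $\Omega_k$, and $\delta_k$ is its distance function. Thus $e(0,1)\ge\eps_k/2$. Moreover, for all $R\ge1$,
\begin{equation}\label{ek}
e(z,t)\le CR^\alpha\eps_k\qquad\text{if }z\in\partial\Omega_k\cap B_R\text{ and }t\le R.
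\end{equation}
If $R\tau_k\le c_0$, this follows from \eqref{slow} and \eqref{select}. Otherwise $R^\alpha\eps_k\ge c$ and it is trivial.

\emph{Step 1: compactness.} By \eqref{ek} and Lemma \ref{geom}(a), $|\nu(0,R)-e_n|\le CR^\alpha\eps_k$ for $R\geq1$. Hence $|\delta_k-(x_n)_+|\le C\eps_kR^{1+\alpha}$ in $B_R$. Also $\Omega_k\cap B_R\subset\{x_n\ge-C\eps_kR^{1+\alpha}\}$, by Lemma \ref{geom}(c) if $R^\alpha\eps_k$ is small, and trivially otherwise. Therefore, in all of $\R^n$,
\begin{equation}\label{trap}
(x_n-b_k)_+\le\delta_k\le(x_n+b_k)_+,\qquad b_k=C\eps_k(1+|x|)^{1+\alpha}.
\end{equation}

Fix $R\geq1$, and let $y,z\in\partial\Omega_k\cap B_R$ and $t=|y-z|>0$. Applying Lemma \ref{geom}(a) along dyadic radii gives $|\nu(z,t)-e_n|\le C_R\eps_k(1+|\log t|)$. We use Lemma \ref{geom}(b), and then exchange $y$ and $z$, to obtain
\[|y_n-z_n|\le C_R\eps_k|y-z|^{1/2}\le C_R\eps_k(|y'-z'|+\eps_k)^{1/2}.\]
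By \eqref{trap}, for large $k$ every segment $\{x'\}\times(-1,1)$ with $|x'|\le R$ meets $\partial\Omega_k$. The Arzel\`a--Ascoli argument now gives a subsequence and a continuous $\varphi$ on $\R^{n-1}$ such that
\[z_n=-\eps_k\varphi(z')+o(\eps_k)\qquad\text{for }z\in\partial\Omega_k,\]
uniformly in bounded sets. We have $\varphi(0)=0$ and $|\varphi(x')|\le C(1+|x'|)^{1+\alpha}$.

We claim that, locally uniformly in $\R^n$,
\begin{equation}\label{exp}
\delta_k(x)=(x_n+\eps_k\varphi(x'))_++o(\eps_k).
\end{equation}
By \eqref{trap} and the connectedness of vertical segments, points above the layer $|x_n+\eps_k\varphi(x')|\le o(\eps_k)$ belong to $\Omega_k$, and points below it do not. This proves \eqref{exp} outside $\Omega_k$ and, by moving vertically, the upper bound inside. For the lower bound, let $x\in\Omega_k$ have nearest boundary point $z$. By \eqref{trap},
\[|x'-z'|^2=\delta_k(x)^2-(x_n-z_n)^2=O(\eps_k).\]
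Hence $\delta_k(x)\ge x_n-z_n=x_n+\eps_k\varphi(x')+o(\eps_k)$, as claimed.

\emph{Step 2: the limit equation.} By \eqref{exp} and \eqref{trap},
\[\frac{\delta_k^s-(x_n)_+^s}{\eps_k}\to s\,x_n^{s-1}\varphi(x')\chi_{\{x_n>0\}}\qquad\text{for }x_n\ne0.\]
By \eqref{trap} and \eqref{el1}, these quotients are bounded by $C(1+|x|)^{1+\alpha}|x_n|^{s-1}$. A Schwartz function $\psi$ with zero mean satisfies
\begin{equation}\label{dec}
|L\psi(x)|\le C_\psi(1+|x|)^{-n-1-2s},
\end{equation}
where $C_\psi$ is controlled by a Schwartz seminorm. The product of these two bounds is integrable. If in addition $\psi\in C_c^\infty(\{x_n>0\})$, then $\int(x_n)_+^sL\psi=0$, and Lemma \ref{test} gives $\int\delta_k^sL\psi=O(\tau_k^\alpha)=o(\eps_k)$. By dominated convergence,
\begin{equation}\label{lin}
\int_{\{x_n>0\}}x_n^{s-1}\varphi(x')\,L\psi(x)\,dx=0.
\end{equation}

\emph{Step 3: $\varphi$ is linear.} For $n=1$ there is nothing to prove. Otherwise, let $a$ be a Schwartz function with $\hat a\in C_c^\infty(\R^{n-1}\setminus\{0\})$, and let $0\le b\in C_c^\infty((1,2))$, $b\not\equiv0$. By \eqref{dec} and approximation, \eqref{lin} holds for $\psi=a(x')b(x_n/R)$. The function $(L\psi)(x',Rx_n)$ has Fourier transform
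\[(|\xi'|^2+R^{-2}\xi_n^2)^s\,\hat a(\xi')\hat b(\xi_n).\]
So it converges in the Schwartz class to $b(x_n)(-\Delta_{x'})^sa(x')$ as $R\to\infty$. Rescaling $x_n$ in \eqref{lin} and passing to the limit, we get $\int\varphi\,(-\Delta_{x'})^sa\,dx'=0$. Thus $\hat\varphi$ is supported at the origin, and $\varphi$ is a polynomial. Since $1+\alpha<2$ and $\varphi(0)=0$, it is linear.

Now \eqref{exp} gives $e(0,1)=o(\eps_k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Translate the given boundary point to the origin, and dilate $\Omega$ by the factor $1/\varrho(0)$. By Proposition \ref{rate} and \eqref{slow}, the new set satisfies $e(z,t)\le Ct^\alpha$ for all boundary points $z\in B_{c_0}$ and all $t>0$. By Lemma \ref{geom}(a), the limit $\nu(z)=\lim_{t\to0}\nu(z,t)$ exists, and
\[|\nu(z)-\nu(z,t)|\le Ct^\alpha,\qquad|\nu(z)-\nu(y)|\le C|z-y|^\alpha\]
for boundary points $y,z\in B_{c_0}$. Lemma \ref{geom}(b), applied at both points, then gives
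\begin{equation}\label{jet}
|(y-z)\cdot\nu(z)|\le C|y-z|^{1+\alpha}.
\end{equation}
Rotate so that $\nu(0)=e_n$. Then $|\delta-(x_n)_+|\le C|x|^{1+\alpha}$. For small $c$, the top of the cylinder $\{|x'|\le c,\ |x_n|\le c\}$ lies in $\Omega$. Its bottom lies outside $\overline\Omega$, by Lemma \ref{geom}(c). So each vertical segment in the cylinder meets $\partial\Omega$, and by \eqref{jet} it does so only once. Hence $\Omega$ is an epigraph in the cylinder. By \eqref{jet}, the defining function is differentiable with gradient $-\nu'/\nu_n$, so its $C^{1,\alpha}$ norm is at most $C$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm1}]
(b) For the fractional Laplacian $m_\nu(t)\le Ct$. So \eqref{H} holds with $\beta=\alpha$, because $\kappa=1+\alpha-2s<1$. In a $C^{1,\alpha}$ domain, Theorem \ref{thm3} and Proposition \ref{known}(b) give \eqref{est} and the Hopf bound. The converse is Theorem \ref{thm2} with $h=u_\Omega/\delta^s$.

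(a) One implication is trivial. Assume that $h=u_\Omega/\delta^s\in C^\alpha(\overline\Omega)$. Let $|g|\le1$ and $v=u/\delta^s$. By the comparison principle, $|v|\le h$. For any fixed $c>0$, if $|x-y|\ge c\varrho(x)$ then
\[|v(x)-v(y)|\le2h(x)+C|x-y|^\alpha\le C|x-y|^\alpha.\]
So it suffices to find $c>0$ such that
\begin{equation}\label{goal}
[v]_{C^\alpha(\Omega\cap B_{c\varrho(x)}(x))}\le C\qquad\text{for all }x\in\Omega.
\end{equation}
We shall bound $[v]_{C^\alpha(\Omega\cap B_{\rho/2}(p))}$ in two situations:
\begin{itemize}
\item[(I)] $p\in\partial\Omega$ and $\rho=c_1\varrho(p)>0$, where $c_1$ is a small constant;
\item[(II)] $p\in\Omega$ and $\rho=\delta(p)\ge c_2\varrho(p)$, where $c_2=\min\{c_0,c_1/8\}$.
\end{itemize}
This gives \eqref{goal} with $c=c_2/2$. Indeed, if (II) does not apply to $x$, then by \eqref{slow} we can use (I) at a boundary point nearest to $x$.

Let $U=(\Omega-p)/\rho$ and $\tilde u=\rho^{-s-\alpha}u(p+\rho\,\cdot)$. In both situations $h(p)\le C\rho^\alpha$ and $\delta_U(0)\le1$. Therefore
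\[|\tilde u|\le C(1+|x|)^\alpha\delta_U^s\le C(1+|x|)^{2s}\quad\text{in }\R^n,\qquad|L\tilde u|\le C\quad\text{in }U.\]
Put $w=\tilde u\chi_{B_5}$. Differentiating the kernel shows that $\osc_{B_4}L(\tilde u-w)\le C$. So $Lw$ is within $C$ of a constant in $U\cap B_4$. This set contains a ball of radius $1$; in situation (I) this follows from Theorem \ref{thm2}, for $c_1$ small. Testing in that ball bounds the constant, and hence $|Lw|\le C$ in $U\cap B_4$. Lemma \ref{decay} gives $\|w\|_{C^s(B_2)}\le C$. In situation (II) we have $\delta_U\ge1/2$ in $B_{1/2}$, and the desired bound follows.

In situation (I), Theorem \ref{thm2} allows us to choose a bounded $C^{1,\alpha}$ domain $V$ with $U\cap B_1\subset V\subset U\cap B_{3/2}$, whose character is independent of $p$. Take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ in $B_{1/2}$. In $V$,
\[L(\eta w)=\eta Lw+wL\eta-c_{n,s}\int_{\R^n}\frac{(\eta(\cdot)-\eta(y))(w(\cdot)-w(y))}{|\cdot-y|^{n+2s}}\,dy,\]
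and this is bounded because $1+s>2s$. By Proposition \ref{apriori}, $\|\eta w/\delta_V^s\|_{C^\alpha(\overline V)}\le C$. Since $\delta_V=\delta_U$ in $B_{1/2}$, scaling back gives $[v]_{C^\alpha(\Omega\cap B_{\rho/2}(p))}\le C$.
\end{proof}

\begin{rem}\label{example}
Estimate \eqref{est} alone does not make $\Omega$ a $C^1$ domain. Let $\Omega=\bigcup_{k\ge1}B_{16^{-k}}(2^{-k}e_1)$. The restriction of $u_\Omega$ to the $k$-th ball solves the Dirichlet problem in that ball, with a right hand side bounded by $1+C\sum_j16^{-jn}2^{j(n+2s)}\le C$. By Theorem \ref{thm1} and scaling, $h=u_\Omega/\delta^s$ satisfies $|h|\le C16^{-ks}$ and $[h]_{C^s}\le C$ in this ball. Hence $h\in C^s(\overline\Omega)$, and \eqref{est} holds with $\alpha=s$. At the singular boundary point we have $h(0)=0$, as Theorem \ref{thm2} requires.
\end{rem}

\appendix
\section{Tail estimates, a barrier, and a Liouville theorem}

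\begin{proof}[Proof of Lemma \ref{tail}]
The bound on $\eta w$ is clear. The function $w_2=(1-\eta)w$ vanishes in $B_5$ and satisfies $[w_2]_{C^\sigma(B_R)}\le CR^{2s-\sigma}$ for $R\geq1$. So for $x,y\in B_4$,
\[|L_\theta w_2(x)-L_\theta w_2(y)|\le\int_{|t|\ge1}\frac{|w_2(x+t\theta)-w_2(y+t\theta)|}{|t|^{1+2s}}\,dt\le C\int_1^\infty\frac{dt}{t^{1+\sigma}}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
Let $x\in U\cap B_2$ and $r=\delta_U(x)/4$. Then $B_r(x)\subset U\cap B_3$, and $|w(y)|\le C(r+|x-y|)^\sigma$ for all $y$. Proposition \ref{known}(a), rescaled, gives $[w]_{C^s(B_{r/2}(x))}\le Cr^{\sigma-s}$, and hence $[w]_{C^\sigma(B_{r/2}(x))}\le C$. For pairs $x,y\in B_2$ with $|x-y|\ge\frac18\max\{\delta_U(x),\delta_U(y)\}$ we use $|w|\le\delta_U^\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
Let $\sigma=3s/4$. By concavity, $t_+^\sigma\le(1+\frac34(t-1))_+^s$, with equality at $t=1$. By Proposition \ref{known}(c) and homogeneity, $(-\Delta)^st_+^\sigma$ is therefore a positive multiple of $t^{\sigma-2s}$ for $t>0$.

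Let $r=\delta(x)$ be small, and let $\ell$ be the affine function tangent to $d$ at $x$. Then
\[L\ell_+^\sigma(x)=c\,d(x)^{\sigma-2s}\int_{S^{n-1}}|\nabla d(x)\cdot\theta|^{2s}d\mu\ge cr^{\sigma-2s}.\]
By \eqref{E}, $|d_+^\sigma-\ell_+^\sigma|(x+t\theta)$ is at most $Cr^{\sigma+\beta-2}t^2$ for $|t|\le cr$, and at most $C|t|^{(1+\beta)\sigma}$ for all $t$. As $(1+\beta)\sigma<2s$, we get $|L(d_+^\sigma-\ell_+^\sigma)(x)|\le Cr^{\sigma-2s+\beta\sigma}$. This error is absorbed for small $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{liouville}]
Note that $|w|\le C(1+|x|)^{2s}$, while the increments of $w$ grow at most like $|x|^{3s/2}$. If $p_n=0$, Proposition \ref{known}(d) gives $w(x+p)-w(x)=c(p)(x_n)_+^s$. Then
\[j^{1+s}c(p)=w(je_n+jp)-w(je_n)=O(j^{2s})\qquad\text{as }j\to\infty,\]
so $c(p)=0$. Thus $w$ depends only on $x_n$. On such functions $L$ acts as a positive multiple of the one-dimensional fractional Laplacian, so we may assume that $n=1$.

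Fix $R\ge1$, let $M>4R$, and set $w_M=w\chi_{(-\infty,M)}$. For $0<p<R$, the increment of $w-w_M$ with step $p$ vanishes for $y<M-p$. It is $O(M^{2s})$ on $[M-p,M]$ and $O_R(y^{3s/2})$ for $y>M$. By hypothesis, all these increments of $(-\Delta)^sw_M$ are therefore $O_R(M^{-s/2})$ in $(0,R)$. That is,
\[(-\Delta)^sw_M=c_M+O_R(M^{-s/2})\qquad\text{in }(0,R)\]
for some constant $c_M$. We use the Poisson kernel of an interval \cite{L}, and the fact that $(-\Delta)^s(t(R-t))_+^s$ is a positive constant in $(0,R)$. For $0<t<R$ we obtain
\[w(t)=(t(R-t))^s\Bigl(c_M'+\frac{\sin\pi s}{\pi}\int_R^M\frac{w(y)\,dy}{(y(y-R))^s(y-t)}\Bigr)+O_R(M^{-s/2}).\]
Take $t_1,t_2\in(0,R/2)$, eliminate $c_M'$, and let $M\to\infty$. This gives
\[\Bigl|\frac{w(t_1)}{(t_1(R-t_1))^s}-\frac{w(t_2)}{(t_2(R-t_2))^s}\Bigr|\le C|t_1-t_2|\int_R^\infty\frac{y^{s-2}\,dy}{(y-R)^s}=\frac{C|t_1-t_2|}{R}.\]
Multiplying by $R^s$ and letting $R\to\infty$, we conclude that $w(t)/t^s$ is constant for $t>0$.
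\end{proof}

\end{document}
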